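\documentclass[a4paper]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ce}{\coloneqq}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\diag}{diag}

\title[Quantum droplets in 2d Bose mixtures]{On quantum droplets and the logarithmic nonlinear Schr\"odinger energy for 2d Bose mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
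\subjclass[2020]{81V73; 35Q55; 82B10}
\keywords{Bose mixture, quantum droplet, Bogoliubov theory, nonlinear Schr\"odinger equation, point interaction}

\begin{document}

\begin{abstract}
We study a two-dimensional mixture of two Bose gases in which a weak repulsion within each species almost cancels a weak attraction between the species. Petrov and Astrakharchik predicted that its ground state is a self-bound liquid with energy density proportional to $\rho^2(\ln(\rho/\rho_0)-1)$. We derive this formula from the many-body Schr\"odinger operator, for a class of smooth pair potentials whose range may be much shorter than the distance between the particles. We also prove that the energy in free space is given, uniformly in the particle numbers, by a nonlinear Schr\"odinger functional with a logarithmically corrected quartic term, and that its minimizers describe the shape of finite droplets.
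\end{abstract}

\maketitle

\section{Introduction}

We consider $N=N_++N_-$ bosons of two species in the plane, with the Hamiltonian
\begin{equation}\label{eq:H}
H=\sum_{j=1}^N-\Delta_{x_j}+\sum_{i<j}\Bigl(g\sigma_i\sigma_j+\frac{g^2\lam}{2}\Bigr)w_\ve(x_i-x_j).
\end{equation}
Here $g,\lam,\ve>0$, and $w_\ve=\ve^{-2}w(\cdot/\ve)$ is a nonnegative potential with integral one (see \eqref{eq:w}). We fix $\kappa>0$ and put $\sigma_j=\kappa$ for the species $+$ and $\sigma_j=-1/\kappa$ for the species $-$. Wave functions are symmetric within each species. If $g\lam$ is small, like particles repel and unlike particles attract each other. The two effects cancel to first order in $g$ when the species are present in the proportions
\[\xi_+\ce\frac1{1+\kappa^2},\qquad \xi_-\ce\frac{\kappa^2}{1+\kappa^2}.\]

Petrov \cite{P15} predicted in 2015 that near such a cancellation the zero-point energy of the Bogoliubov modes turns a three-dimensional mixture into a liquid, which holds together without a trap. These \emph{quantum droplets} were later observed \cite{Cab18}. In 2016 Petrov and Astrakharchik \cite{PA16} treated the planar case. For a symmetric mixture with density $n$ per species, they predicted the energy density (in our units)
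\begin{equation}\label{eq:PA}
\frac{16\pi n^2}{\ln^2(a_{+-}/a)}\Bigl(\ln\frac n{n_0}-1\Bigr),\qquad
n_0=\frac{e^{-2\gamma-3/2}}{2\pi}\,\frac{\ln(a_{+-}/a)}{a\,a_{+-}},
\end{equation}
where $a$ and $a_{+-}$ are the scattering lengths of like and unlike particles and $\gamma$ is Euler's constant. They described finite droplets by a nonlinear Schr\"odinger equation (NLS) with a nonlinearity of the form $|u|^2u\ln|u|^2$. Carles and Sparber \cite{CS23} studied the Cauchy problem and the standing waves of this equation.

The ground state energy of repulsive Bose gases is well understood. In two dimensions the leading term was obtained in \cite{LY01} and the Bogoliubov correction in \cite{FGJMO24}. In three dimensions this correction was established for weak potentials in \cite{GS09,BS20}, and as a lower bound for general potentials in \cite{FS20}. Trapped mixtures in the mean-field and Gross--Pitaevskii regimes were treated in \cite{MNO19}.

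For attractive gases in the plane, the cubic NLS energy has been derived below the collapse threshold; see \cite{JV24} and its references. A single species with point interactions does not form a liquid: Frank and Seiringer \cite{FrS26} proved that its binding energy grows exponentially in $N$. Collapse can be prevented by adding a three-body repulsion to the Hamiltonian \cite{NR23,TV26}. The work closest to ours is the proof of Dyson's formula for the two-component charged Bose gas by Lieb and Solovej \cite{LS04} and Solovej \cite{S06}. That system is also bound by its Bogoliubov energy, but its energy is of order $-N^{7/5}$ and its density does not saturate.

We know of no derivation of \eqref{eq:PA}, or of the associated NLS functional, from a many-body Hamiltonian. The purpose of this paper is to give one.

We first fix the setting. We assume that
\begin{equation}\label{eq:w}
w=h*h,\qquad 0\le h\in C_c^\infty(\{|x|<1/2\})\text{ radial},\qquad \int h=1.
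\end{equation}
We describe $\lam$ by a parameter $\al\in\R$ through
\begin{equation}\label{eq:lam}
\lam=\al+\frac1{4\pi}\ln\frac{8e^{-2\gamma-3/2}}{r_w^2\ve^2},\qquad
\ln r_w\ce\iint w(x)w(y)\ln|x-y|\,dx\,dy.
\end{equation}
The dilation $x\mapsto\sqrt\om\,x$ transforms $H$ into $\om$ times an operator of the same form, with the same $g$ and $\lam$ and with
\begin{equation}\label{eq:scaling}
\widetilde\ve=\sqrt\om\,\ve,\qquad \widetilde\al=\al+\frac1{4\pi}\ln\om.
\end{equation}
Thus $\al=0$ is only a choice of the unit of length. Our results concern any sequence of parameters with
\begin{equation}\label{eq:regime}
\al=0,\qquad g\to0,\qquad\ve\to0,\qquad\ln(1/\ve)\le g^{-1/50}.
\end{equation}
The density of the liquid will be $1/g$, so a particle has about $\ve^2/g$ others within its range. This number may tend to zero faster than any power of $g$, so \eqref{eq:regime} includes very dilute systems.

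The limiting energy density and functional are
\[f(\nu)\ce\frac{\nu^2}{16\pi}(\ln\nu-1),\qquad
\cF(u)\ce\int_{\R^2}\bigl(|\nabla u|^2+f(|u|^2)\bigr)\,dx.\]
We put
\[I(m)\ce\inf\{\cF(u)\colon u\in H^1(\R^2),\ \|u\|_{L^2}^2=m\}\]
and write $\mathcal M_m$ for the set of minimizers. The ground state energy of \eqref{eq:H} in $\R^2$ is denoted by $E(N_+,N_-)$. The ground state energy per unit area in the thermodynamic limit of Dirichlet squares, at densities $\rho_\pm$, is denoted by $e(\rho_+,\rho_-)$.

Our first result is the equation of state.

\begin{theorem}\label{thm:eos}
For every $\nu>0$, in the limit \eqref{eq:regime},
\[e\Bigl(\frac{\xi_+\nu}g,\frac{\xi_-\nu}g\Bigr)\to f^{\mathrm c}(\nu)\ce
\begin{cases}-\nu/(16\pi)&\text{if }\nu\le1,\\ f(\nu)&\text{if }\nu\ge1.\end{cases}\]
\end{theorem}

For $\kappa=1$, the quantity $f(\nu)$ is \eqref{eq:PA} with $\nu=n/n_0$, including all constants (see Appendix~\ref{sec:A}). The function $f^{\mathrm c}$ is the convex envelope of $f$. Its linear part corresponds to the coexistence of the vacuum with a liquid of density $1/g$.

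The next two results concern droplets in free space. Let
\[N_*\ce\min\{N_+/\xi_+,\,N_-/\xi_-\}\le N\]
be the size of the largest part of the system that has the proportions $\xi_\pm$.

\begin{theorem}\label{thm:energy}
In the limit \eqref{eq:regime},
\[\sup_{N_++N_-\ge1}\frac{\bigl|E(N_+,N_-)-g^{-1}I(g^2N_*)\bigr|}{gN}\to0.\]
\end{theorem}

We have $I(m)<0$ for all $m>0$, and $I(m)/m\to-1/(16\pi)$ as $m\to\infty$. So the binding energy per particle saturates, and an excess of one species does not contribute to it at this order.

\begin{theorem}\label{thm:shape}
Assume \eqref{eq:regime} and $g^2N_\pm\to\xi_\pm m$ with $0<m<\infty$. Let $\Psi$ be normalized states with $\langle\Psi,H\Psi\rangle\le E(N_+,N_-)+o(1/g)$. Put $\mu_\pm\ce g^2\sum_j\delta_{\sqrt g\,x_j}$, where the sum runs over the species $\pm$. Then
\[\inf_{u\in\mathcal M_m}\sum_\pm d_{\mathrm{BL}}\bigl(\mu_\pm,\xi_\pm|u|^2\bigr)\to0\]
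in probability with respect to $|\Psi|^2$, where $d_{\mathrm{BL}}$ is the bounded Lipschitz distance.
\end{theorem}

\begin{remark}
Formula \eqref{eq:PA} is expected to hold for more general short-range interactions with the given scattering lengths. We prove it for weak potentials with a common profile \eqref{eq:w}. Hard cores and an attraction of exactly zero range are not covered.
\end{remark}

We now describe the proofs. Our rescaling has a parallel in the work of Fukaya, Georgiev, and Ikeda \cite{FGI22} on the planar NLS with a point interaction $-\Delta_\al$. They rescale a standing wave of large frequency $\om$ to frequency one, which replaces $\al$ by $\al+\frac1{4\pi}\ln\om$. At the critical power the leading term in the stability criterion vanishes, and stability is decided by the second order term in the logarithmically small coupling. In our problem the first order term vanishes as well, and the second order term obeys the same rule \eqref{eq:scaling}. A region of very high density is therefore, after rescaling, a region of lower density with a larger $\al$, that is, with a stronger net repulsion. We turn this observation into an induction on length scales, which excludes collapse.

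Three points need care.
\begin{itemize}
\item The interaction between different boxes cannot be dropped, because it is partly attractive. We write $w_\ve(x-y)=\int h_\ve(x-z)h_\ve(y-z)\,dz$ and localize the variable $z$. This variant of the sliding method of \cite{CLY88} preserves positive definiteness and can be iterated.
\item Bogoliubov theory in a box needs an a priori bound that implies condensation. Onsager's bound \cite{O39} loses a factor $\ve^{-2}$, which is too much for a dilute system. We obtain the a priori bound from Bogoliubov theory at the next smaller scale, and use Onsager's bound only at very high densities and at the smallest scale.
\item Almost all of the kinetic energy is needed in the boxes, but the term $|\nabla u|^2$ in $\cF$ must be kept as well. A splitting for this purpose was introduced in \cite{LS04}. Ours consists in subtracting the mean gradient in each box, which is compatible with repeated subdivision.
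\end{itemize}
We also use the completion of the square from \cite{LS01}, the localization in the number of excitations from \cite{LS01,LNSS15}, the passage to a lattice functional from \cite{LS04}, and trial states of the type used in \cite{S06}.

Section~\ref{sec:2} collects elementary facts. Section~\ref{sec:3} treats one box under an a priori assumption, which is removed by rescaling in Section~\ref{sec:4}. Lower bounds are proved in Section~\ref{sec:5}, and trial states are constructed in Section~\ref{sec:6}. The theorems are proved in Section~\ref{sec:7}. Appendix~\ref{sec:A} relates our parameters to scattering lengths.

\section{Preliminaries}\label{sec:2}

In this section we compute the Bogoliubov integral, study $I(m)$, and define the box Hamiltonians. We write $L\ce\ln(1/\ve)$ and $\widehat w(p)\ce\int we^{-ip\cdot x}dx=\widehat h(p)^2\in[0,1]$. We fix $\theta\in(0,1/4]$. Unless stated otherwise, constants $c,C,C_0,\dots$ depend only on $h$, $\kappa$, and $\theta$. Operator inequalities are meant in the sense of forms.

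For $t>0$ and $k\ge0$ let
\[G(t,k)\ce t+k-\sqrt{t^2+2tk}=\frac{k^2}{t+k+\sqrt{t^2+2tk}}.\]
This function is nonincreasing in $t$, and $0\le\partial_kG\le k/t$. For $0\le\tau\le1/2$ we have
\begin{equation}\label{eq:G}
\begin{gathered}
0\le G(t,k)\le\min\Bigl\{k,\frac{k^2}{2t}\Bigr\},\qquad
|G(t,k)-G(t,k')|\le\frac{|k^2-k'^2|}{2t},\\
G((1-\tau)t,k)\le G(t,k)+\tau k^2/t.
\end{gathered}
\end{equation}
We put
\[J_\ve(\nu)\ce\frac1{8\pi^2}\int_{\R^2}G\bigl(p^2,\nu\widehat w(\ve p)\bigr)\,dp.\]

\begin{lemma}\label{lem:J}
There is a continuous function $r$ on $[0,\infty)$ with $r(0)=0$ such that
\[\frac\lam4\nu^2-J_\ve(\nu)=f(\nu)+\frac\al4\nu^2+\nu^2r(\ve^2\nu).\]
\end{lemma}

\begin{proof}
We have $J_\ve(\nu)=\nu^2J_s(1)$ with $s=\ve\sqrt\nu$, and $J_s(1)$ is continuous in $s>0$. The Green function of $1-\Delta$ is $\frac1{2\pi}(\ln\frac2{|x|}-\gamma)+o(1)$ at the origin. Hence, as $s\to0$,
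\[\frac1{8\pi^2}\int\frac{\widehat w(sp)^2}{2(p^2+1)}\,dp=\frac1{16\pi}\ln\frac{4e^{-2\gamma}}{r_w^2s^2}+o(1).\]
For $0\le k\le1$ we have $|G(t,k)-\frac{k^2}{2(t+1)}|\le C(1+t)^{-2}$. So the difference between $J_s(1)$ and the last integral tends to
\[\frac1{8\pi}\int_0^\infty\Bigl(G(t,1)-\frac1{2(t+1)}\Bigr)dt=\frac{\ln2-1/2}{16\pi}.\]
Comparison with \eqref{eq:lam} gives the claim.
\end{proof}

\begin{lemma}\label{lem:I}
\textup{(i)} $I(m)/m$ is negative and strictly decreasing. It tends to $0$ as $m\to0$ and to $-1/(16\pi)$ as $m\to\infty$.

\textup{(ii)} $I(m)-s/(16\pi)\le I(m+s)\le I(m)$ for $m,s\ge0$.

\textup{(iii)} If $\|u_k\|_{L^2}^2\to m>0$ and $\cF(u_k)\to I(m)$, then the $L^2$-distance from $u_k$ to $\mathcal M_m$ tends to zero.
\end{lemma}

\begin{proof}
By dilation,
\[\frac{I(m)}m=\inf_{\|u\|_{L^2}=1}\int\Bigl(\frac1m|\nabla u|^2+f(|u|^2)\Bigr),\]
which is concave and nondecreasing in $1/m$. The test function $R^{-1}u(\cdot/R)$ gives $R^{-2}(C_{m,u}-c_u\ln R)$, which is negative for large $R$. The limit at infinity follows from $f(\nu)\ge-\nu/(16\pi)$, with equality at $\nu=1$. The limit at zero follows from $f(\nu)\ge-\eta\nu-C_\eta\nu^2$ for all $\eta>0$ and the Gagliardo--Nirenberg inequality. A negative concave function that increases to $0$ is strictly increasing. This proves (i) and the second inequality in (ii).

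A dilation that reduces the mass of $u$ from $m+s$ to $m$ preserves $\|\nabla u\|_{L^2}$ and multiplies $\int f(|u|^2)$ by $m/(m+s)$. It thus raises $\cF$ by at most $s/(16\pi)$, which proves (ii).

In (iii), $(u_k)$ is bounded in $H^1$. It does not tend to zero in $L^3$, since $I(m)<0$. By \cite{L84}, a subsequence has, after translations, a weak limit $u\ne0$. The Brezis--Lieb lemma gives $I(m)\ge\cF(u)+I(m-\|u\|_{L^2}^2)$. By (i), $I$ is strictly subadditive, so $\|u\|_{L^2}^2=m$ and $u\in\mathcal M_m$ (see also \cite{CS23}).
\end{proof}

Let $B$ be a rectangle with sides parallel to the axes. Let $Z(B)$ be the rectangle obtained by removing a margin of width $\ve/2$. We define
\begin{align*}
W_B(x,y)&\ce\int_{Z(B)}h_\ve(x-z)h_\ve(y-z)\,dz,\\
t_B[u]&\ce\theta\int_B|\nabla u|^2+(1-\theta)\min_{v\in\mathbb C^2}\int_B|\nabla u-v|^2
=\int_B|\nabla u|^2-\frac{1-\theta}{|B|}\Bigl|\int_B\nabla u\Bigr|^2
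\end{align*}
for $u\in H^1(B)$, where $h_\ve=\ve^{-2}h(\cdot/\ve)$. The kernel $W_B$ vanishes outside $B\times B$, and $0\le W_B(x,y)\le w_\ve(x-y)$. For $n=n_++n_-\ge1$ particles we put
\begin{equation}\label{eq:HB}
H_B\ce T+g\sum_{i<j}\sigma_i\sigma_jW_B(x_i,x_j)+\frac{g^2\lam}2\sum_{i<j}w_\ve(x_i-x_j),\qquad T\ce\sum_j(t_B)_j,
\end{equation}
on $L^2(B^n)$. No symmetry is imposed here. Let $P$ be the projection onto the constants in $L^2(B)$, and let $Q=1-P$. We use the notation
\[\nu\ce\frac{gn}{|B|},\qquad S\ce\sum_j\sigma_j,\qquad\cN\ce\sum_jQ_j,\qquad
X\ce\begin{cases}n-n_*&\text{if }gn\ge1,\\0&\text{if }gn<1,\end{cases}\]
where $n_*=\min_\pm n_\pm/\xi_\pm$. One of the numbers $n_\pm-\xi_\pm n_*\ge0$ vanishes, and $\kappa\xi_+=\xi_-/\kappa$. Hence $0\le X\le\min\{n,C|S|\}$.

We call $B$ a \emph{unit box} if its side lengths $l_1,l_2$ belong to $[1,3]$. Let $e_p$, $p\in\frac\pi{l_1}\mathbb N_0\times\frac\pi{l_2}\mathbb N_0$, be the cosine basis of $L^2(B)$. We put $t_p\ce p^2$ if $p_1p_2\ne0$, and $t_p\ce\theta p^2$ otherwise.

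\begin{lemma}\label{lem:box}
Let $B$ be a unit box, let $\ve$ be small, and let $u\in H^1(B)$.

\textup{(i)} In the cosine basis, $t_B\ge\diag(t_p)$, and the integral operator $W_B$ satisfies $0\le W_B\le\diag(\widehat w(\ve p))$. Moreover, $T$ commutes with $\cN$, and $\cN\le CT$.

\textup{(ii)} $\int_Bw_\ve(x-y)|u(x)|^2dx\le CL\|u\|_{H^1(B)}^2$ for all $y$.

\textup{(iii)} Let $\overline W\ce|B|^{-2}\iint W_B$ and $U(x)\ce|B|^{-1}\int W_B(x,y)\,dy-\overline W$. Then $c\le\overline W\le1$, $|U|\le1$, and
\[\Bigl|\int_BU|u|^2\Bigr|\le C\ve\|u\|_{L^2}\|\nabla u\|_{L^2}.\]
\end{lemma}

\begin{proof}
(i) We have $\int_B\nabla e_p=0$ if $p_1p_2\ne0$, and $t_B$ annihilates constants. This gives the statements about $t_B$ and $T$. Since $h$ is radial, $h_\ve*e_p=\widehat h(\ve p)e_p$ on $\R^2$. Hence
\[\langle u,W_Bu\rangle=\int_{Z(B)}\Bigl|\sum_p\widehat h(\ve p)\langle e_p,u\rangle e_p(z)\Bigr|^2dz\le\sum_p\widehat w(\ve p)|\langle e_p,u\rangle|^2.\]
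(A related diagonalization by reflection is used in \cite{HHNST23}.)

(ii) Use H\"older's inequality and $\|u\|_{L^q}^2\le Cq\|u\|_{H^1}^2$ with $q=L$.

(iii) The function $\int W_B(x,y)\,dy$ takes values in $[0,1]$ and equals $1$ outside the boundary layer of width $\ve$. Let $v$ be $|u|^2$ minus its mean. Then $|\int U|u|^2|$ is at most the integral of $|v|$ over that layer. This is bounded by $C\ve\|v\|_{W^{1,1}}\le C\ve\|\nabla v\|_{L^1}$.
\end{proof}

\section{Bogoliubov approximation in a unit box}\label{sec:3}

In this section and the next, $\al$ is not assumed to be zero. Given $A\ge0$ and $\om\ge\om_0$, we call $(g,\ve,\al)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\al\ge-A,\qquad\ve\le\ve_0,\qquad\lam\ve\le1,\qquad\lam\le\om^{1/2},\qquad g\lam\le\om^{-20}.
\end{equation}
The small number $\ve_0$ and the large number $\om_0\ge\ve_0^{-2}$ may depend on $A$, but the other constants do not. By \eqref{eq:lam} we may assume that $1\le L/7\le\lam$ and $\al\le\lam$. In particular, $g\le\om^{-20}$ and $L\le7\om^{1/2}$. With $C_1$ from Lemma~\ref{lem:ons} below, we put
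\[\nu_{\max}\ce\min\Bigl\{\om^2,\frac{C_1}{L\ve^2}\Bigr\}.\]

\begin{proposition}\label{prop:bog}
Let the parameters be admissible, let $B$ be a unit box, and let $\nu\le\nu_{\max}$. If
\begin{equation}\label{eq:apriori}
H_B\ge\om^{-1/2}T-\om^5,
\end{equation}
then
\begin{equation}\label{eq:bog}
H_B\ge\om^{-1}T+g^{2/3}X+|B|\Bigl(f(\nu)+\frac\al4\nu^2\Bigr)-C\mathcal R,
\end{equation}
where
\[\mathcal R\ce\nu+\nu^{3/2}+\nu^2\bigl(|r(\ve^2\nu)|+L\ve^2\nu+\lam\ve+\om^{-1/2}\bigr)\le C(\nu+\nu^2).\]
\end{proposition}

We need two lemmas.

\begin{lemma}\label{lem:ons}
For admissible parameters and a unit box $B$,
\begin{equation}\label{eq:ons}
H_B\ge T+\tfrac14|B|(\lam-C)\nu^2-C\ve^{-2}\nu.
\end{equation}
In particular, there is $C_1$ such that $H_B\ge T+\frac14|B|(\al+L/7)\nu^2$ whenever $L\ve^2\nu\ge C_1$.
\end{lemma}

\begin{proof}
With the diagonal terms included, we have $\sum_{i,j}\sigma_i\sigma_jW_B(x_i,x_j)\ge0$ and
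\[\sum_{i,j}w_\ve(x_i-x_j)=\int\Bigl(\sum_jh_\ve(x_j-z)\Bigr)^2dz\ge\frac{n^2}{(1+\ve)^2|B|}.\]
The diagonal terms cost at most $Cgn\ve^{-2}$. Since $\lam\ve\le1$, this gives \eqref{eq:ons}. The last statement follows from $\lam\ge\al+L/(2\pi)-C$ and $2\pi<7$.
\end{proof}

\begin{lemma}\label{lem:quad}
Let $(b_p)$ be a finite family of commuting bounded operators such that $b(v)\ce\sum_pv_pb_p$ satisfies $[b(v),b(v)^*]\le|v|^2$ for all real vectors $v$. Let $D=\diag(D_p)>0$, and let $K$ be a real symmetric matrix with $0\le K\le\diag(k_p)$. Then
\[\sum_{p,q}\Bigl((D+K)_{pq}b_p^*b_q+\frac12K_{pq}(b_p^*b_q^*+b_pb_q)\Bigr)\ge-\frac12\sum_pG(D_p,k_p).\]
\end{lemma}

\begin{proof}
Put $R\ce(D^2+2D^{1/2}KD^{1/2})^{1/2}$ and $A_\pm\ce\frac12(RD^{-1/2}\pm D^{1/2})$. Then
\[A_+^TA_++A_-^TA_-=D+K,\qquad A_+^TA_-+A_-^TA_+=K.\]
Let $v_i^\pm$ be the rows of $A_\pm$, and let $d_i\ce b(v_i^+)+b(v_i^-)^*$. The operator in question equals
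\[\sum_id_i^*d_i-\sum_i[b(v_i^-),b(v_i^-)^*]\ge-\tr A_-^TA_-=-\tfrac12\tr(D+K-R).\]
The derivative of $\tr(D+K-R)$ with respect to $K$ in a direction $K'\ge0$ is $\tr[K'(1-D^{1/2}R^{-1}D^{1/2})]$. It is nonnegative because $R\ge D$. We may therefore replace $K$ by $\diag(k_p)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bog}]
Let $M\ce g^{-2/3}$, and note that $gn\le9\om^2$. In Steps 1--4 we take expectations in a normalized state $\psi$ in the spectral subspace $\cN\le M$.

\smallskip\noindent\textbf{Step 1.} The repulsive term.

Fix $i\ne j$, and write $w_{ij}=w_\ve(x_i-x_j)$ and $\Pi=P_iP_j$. Since $w_{ij}\ge0$,
\[w_{ij}\ge(1-\om^{-1})\Pi w_{ij}\Pi-\om(1-\Pi)w_{ij}(1-\Pi).\]
We have $\Pi w_{ij}\Pi\ge(1-C\ve)|B|^{-1}(1-Q_i-Q_j)$. Lemma~\ref{lem:box} gives $(1-\Pi)w_{ij}(1-\Pi)\le CL((t_B)_i+(t_B)_j)$. As $\om g^2\lam Ln\le C\om^{-16}$, summation yields
\[\frac{g^2\lam}2\sum_{i<j}w_{ij}\ge|B|\frac\lam4\nu^2-C\mathcal R-\om^{-1}T.\]

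\smallskip\noindent\textbf{Step 2.} The constant and one-body parts of $W_B$.

We write $W_B(x,y)=\overline W+U(x)+U(y)+\widetilde W(x,y)$, so that $\widetilde W$ is the kernel of $QW_BQ$. Since $\sigma_j^2=1+(\kappa-\kappa^{-1})\sigma_j$, we have
\[n'\ce\sum_j\sigma_j^2=n+(\kappa-\kappa^{-1})S\le Cn.\]
The constant $\overline W$ contributes $\frac g2\overline W(S^2-n')\ge4c_1gS^2-C\nu$ to $H_B$, with some $c_1>0$. The terms with $U$ contribute $g\sum_j\sigma_j(S-\sigma_j)U(x_j)$. By Lemma~\ref{lem:box} (iii), their expectation is bounded in absolute value by
\[Cg(|S|+1)\ve\sqrt{n\langle T\rangle}\le c_1gS^2+C\nu+C\ve^2\nu\langle T\rangle.\]

\smallskip\noindent\textbf{Step 3.} The cubic and quartic terms.

Let $\widetilde W_{ij}$ be multiplication by $\widetilde W(x_i,x_j)$. We insert $(P_i+Q_i)(P_j+Q_j)$ on both sides. Since $P_i\widetilde W_{ij}P_i=P_j\widetilde W_{ij}P_j=0$, each remaining term contains at least one $Q_i$ and at least one $Q_j$. From $|\widetilde W_{ij}|\le w_{ij}+C$ and Lemma~\ref{lem:box} we get
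\begin{align*}
\sum_{i\ne j}\bigl\||\widetilde W_{ij}|^{1/2}Q_iQ_j\psi\bigr\|^2&\le CL\langle T\cN\rangle\le CLM\langle T\rangle,\\
\sum_{i\ne j}\bigl\||\widetilde W_{ij}|^{1/2}Q_iP_j\psi\bigr\|^2&\le Cn\langle\cN\rangle\le Cn\langle T\rangle.
\end{align*}
By the Cauchy--Schwarz inequality, the terms with three or four factors $Q$ contribute at most
\[Cg\bigl(\sqrt{LMn}+LM\bigr)\langle T\rangle\le\om^{-1}\langle T\rangle\]
in absolute value. Here we used $gLM=g^{1/3}L\le7\om^{-6}$.

\smallskip\noindent\textbf{Step 4.} The quadratic terms.

For $p\ne0$ let $b_p\ce(n')^{-1/2}\sum_j\sigma_j(|e_0\rangle\langle e_p|)_j$. These operators commute. Identifying $v$ with $\sum_pv_pe_p$, we have
\[[b(v),b(v)^*]=\frac1{n'}\sum_j\sigma_j^2\bigl(|v|^2P-|v\rangle\langle v|\bigr)_j\le|v|^2.\]
The Cauchy--Schwarz inequality gives $b_p^*b_p\le\sum_j(|e_p\rangle\langle e_p|)_j$, so $T\ge\sum_pt_pb_p^*b_p$. With $\nu'\ce gn'/|B|$, the terms with exactly two factors $Q$ add up to
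\[\frac{\nu'}2\sum_{p,q\ne0}\langle e_p,W_Be_q\rangle(2b_p^*b_q+b_p^*b_q^*+b_pb_q)-\frac g{|B|}\sum_j\sigma_j^2(QW_BQ)_j.\]
The subtracted term is at most $Cg\cN\le\om^{-1}T$. The double series converges in norm, since $W_B$ is a Hilbert--Schmidt operator.

Let $\tau\ce5\om^{-1}+C\ve^2\nu$, with $C$ from Step~2. Then $\tau\le1/2$, because $\ve^2\nu\le C_1/L$. The portion $\tau T$ of the kinetic energy absorbs all multiples of $T$ lost so far and leaves $2\om^{-1}T$. We apply Lemma~\ref{lem:quad} to finitely many modes, using Lemma~\ref{lem:box} (i), and pass to the limit. This shows that $(1-\tau)T$ plus the double series is at least
\[-\frac12\sum_{p\ne0}G\bigl((1-\tau)t_p,\nu'\widehat w(\ve p)\bigr).\]
Since $\sum_{p\ne0}p^{-2}(1+\ve|p|)^{-1}\le CL$, \eqref{eq:G} allows us to replace $\tau$ by $0$ and $\nu'$ by $\nu$ at the cost
\[CL(\tau\nu^2+\nu g|S|)\le c_1gS^2+C(L\tau+gL^2)\nu^2\le c_1gS^2+C\mathcal R.\]
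The modes with $p_1p_2=0$ contribute at most $C\sum_{k\ge1}\min\{\nu,\nu^2k^{-2}\}\le C\nu^{3/2}$. For any other $p$ and for $p'\in\prod_i[p_i-\pi/l_i,p_i]$, \eqref{eq:G} gives
\[G\bigl(p^2,\nu\widehat w(\ve p)\bigr)\le G\bigl(p'^2,\nu\widehat w(\ve p')\bigr)+\frac{C\ve\nu^2}{p^2(1+\ve|p|)}.\]
These cells have area $\pi^2/|B|$ and tile a quadrant. Hence
\[\frac12\sum_{p\ne0}G\bigl(t_p,\nu\widehat w(\ve p)\bigr)\le|B|J_\ve(\nu)+C\nu^{3/2}+C\ve L\nu^2.\]
Finally, $g^{2/3}X\le c_1gS^2+C\nu$. Indeed, if $X\ne0$, then $\nu\ge1/9$ and $g^{2/3}X\le Cg^{2/3}|S|\le c_1gS^2+Cg^{1/3}$. Together with Lemma~\ref{lem:J}, these estimates give, on the subspace $\cN\le M$,
\begin{equation}\label{eq:low}
H_B\ge2\om^{-1}T+g^{2/3}X+|B|\Bigl(f(\nu)+\frac\al4\nu^2\Bigr)-C\mathcal R.
\end{equation}

\smallskip\noindent\textbf{Step 5.} Localization in $\cN$.

On the subspace $\cN\ge M/2$, assumption \eqref{eq:apriori} gives
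\[H_B\ge2\om^{-1}T+c\om^{-1/2}M-\om^5.\]
We have $M\ge\om^{13}$, $g^{2/3}X\le9\om^{-4}M$, and $f(\nu)+\al\nu^2/4\le\om^5$. So \eqref{eq:low} holds on this subspace too.

Take smooth real functions with $\chi_1^2+\chi_2^2=1$, $\chi_1=0$ on $[1,\infty)$, and $\chi_2=0$ on $[0,1/2]$. Let $\psi$ now be any normalized state, with components $\psi_k$ in the eigenspaces $\cN=k$, and let $V\ce H_B-T$. The expectation of $H_B$ in $\psi$ differs from the sum of its expectations in $\chi_a(\cN/M)\psi$, $a=1,2$, by
\[\frac12\sum_a\sum_{|k-l|\le2}\bigl(\chi_a(k/M)-\chi_a(l/M)\bigr)^2\langle\psi_k,V\psi_l\rangle.\]
By Lemma~\ref{lem:box} (ii), $|V|\le Cg\sum_{i<j}w_{ij}\le CgLn(T+n)$. Since $M^{-2}Ln\le C\om^{-4}$, the difference is bounded in absolute value by
\[CM^{-2}gLn\langle T+n\rangle\le\om^{-1}\langle T\rangle+C\nu.\]
Applying \eqref{eq:low} to both pieces proves \eqref{eq:bog}.
\end{proof}

\section{Rescaling and induction on length scales}\label{sec:4}

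In this section we use \eqref{eq:scaling} to remove assumption \eqref{eq:apriori} and to cover all densities.

\begin{proposition}\label{prop:all}
Let the parameters be admissible and let $B$ be a unit box. If $\nu\le\nu_{\max}$, then \eqref{eq:bog} holds. If $\nu>\nu_{\max}$, then
\begin{equation}\label{eq:dense}
H_B\ge\om^{-1}T+\frac{|B|}4\Bigl(\al+\frac1{14}\min\{L,\ln\om\}\Bigr)\nu^2.
\end{equation}
\end{proposition}

\begin{proof}
Since $f(\nu)\ge-\nu$ and $\mathcal R\le C(\nu+\nu^2)$, there is $C_0>0$ such that each of the two conclusions implies
\begin{equation}\label{eq:rough}
H_B\ge\frac{\al-C_0}4\,\frac{(gn)^2}{|B|}-C_0gn.
\end{equation}
The constant $C_0$ is determined by Proposition~\ref{prop:bog}, and we take $\om_0$ large in terms of $C_0$ and $A$. For fixed $\om$, we argue by induction on the least integer $k\ge0$ with $\om^{k/2}\ve\ge\om^{-1}$.

Let $k=0$. If $\nu\le\om^2$, then \eqref{eq:ons} gives $H_B\ge T-C\om^4$, which implies \eqref{eq:apriori}. If $\nu>\nu_{\max}$, then $L\ve^2\nu\ge\min\{L,C_1\}=C_1$, and Lemma~\ref{lem:ons} gives \eqref{eq:dense}.

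Now let $k\ge1$, so that $\ve<\om^{-1}$, and put $d\ce\om^{-1/2}$. We cut $Z(B)$ along the lines of the square grid with vertices $y+d\mathbb Z^2$, omitting lines at distance less than $d$ from a parallel side. The pieces $Z_i$ have side lengths in $[d,2d]$. Let $B_i\subset B$ be the rectangles with $Z(B_i)=Z_i$. Then $\sqrt\om B_i$ is a unit box. With $\zeta\ce(1+\ve/d)^2\le(1+d)^2$, we have
\[\sum_iW_{B_i}=W_B,\quad\sum_i|B_i|\le\zeta|B|,\quad1\le\sum_i1_{B_i}\le4,\quad\Av_y\sum_i1_{B_i}\le\zeta.\]
The last two bounds hold almost everywhere in $B$, and $\Av_y$ is the average over $y\in[0,d]^2$. Using in each $t_{B_i}[u]$ the vector $v$ that is optimal for $t_B[u]$, we also get $\Av_y\sum_it_{B_i}[u]\le\zeta t_B[u]$. With $\eta\ce(1-d)/\zeta$, it follows that
\begin{equation}\label{eq:sub}
H_B-\om^{-1/2}T\ge\Av_y\sum_i\eta H_{B_i}'.
\end{equation}
Here $H'_{B_i}$ is the form \eqref{eq:HB} for the $n_i$ particles that lie in $B_i$, the other variables being frozen, with the parameters
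\[g'\ce g/\eta,\qquad\lam'\ce\eta\lam/\zeta.\]
Note that $0\le\lam-\lam'\le5d\lam\le5$. By \eqref{eq:scaling}, $H'_{B_i}$ is unitarily equivalent to $\om$ times the Hamiltonian of $\sqrt\om B_i$ with the parameters
\[g',\qquad\ve'=\sqrt\om\,\ve,\qquad\al'=\al+\frac{\ln\om}{4\pi}-(\lam-\lam').\]
These are admissible, because $\ve'<\om^{-1/2}$, $\lam'\le\lam$, $g'\lam'\le g\lam$, and $\al'\ge C_0$. Their index is $k-1$. So \eqref{eq:rough} applies and gives
\[\eta H'_{B_i}\ge\frac{\al'-C_0}4\,\frac{(gn_i)^2}{|B_i|}-C_0\om gn_i.\]
We have $n\le\sum_in_i\le4n$, and hence $\sum_in_i^2/|B_i|\ge n^2/(\zeta|B|)$. Moreover, $(\al'-C_0)/\zeta\ge\al'-C_0-2$, since $\al'\le\lam'\le1/d$. Thus \eqref{eq:sub} yields
\begin{equation}\label{eq:gain}
H_B\ge\om^{-1/2}T+\frac{|B|}4\Bigl(\al+\frac{\ln\om}{4\pi}-C_0-7\Bigr)\nu^2-4C_0|B|\om\nu.
\end{equation}
For $\nu\le\om^2$ this implies \eqref{eq:apriori}, so \eqref{eq:bog} holds for $\nu\le\nu_{\max}$. For $\nu>\om^2$, \eqref{eq:gain} implies \eqref{eq:dense}, as $4\pi<14$. The remaining case $L\ve^2\nu>C_1$ is covered by Lemma~\ref{lem:ons}.
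\end{proof}

We return to the regime \eqref{eq:regime}. For a square $B$ of side $\ell$, let $\widetilde H_B$ be \eqref{eq:HB} with $W_B$ replaced by $(1-\ve/\ell)^{-2}W_B$. For $\mu\ge0$ we put $f_\mu(s)\ce\min\{f(s),\mu s\}$. This function is Lipschitz continuous, and $f_\mu'\ge-1$.

\begin{corollary}\label{cor:box}
For each $\mu\ge0$ there is $C_\mu$ with the following property. If $\ell\ge1$ is fixed, then eventually in the limit \eqref{eq:regime}, for all $n_\pm$,
\[\widetilde H_B\ge\ell^2f_\mu(gn/\ell^2)+g\cN+gX-C_\mu\ell^{-1}gn.\]
\end{corollary}

\begin{proof}
The operator $\widetilde H_B$ has the form \eqref{eq:HB} with $g_\ell=(1-\ve/\ell)^{-2}g$ and $\lam_\ell=(1-\ve/\ell)^4\lam=\lam+o(1)$. It is equivalent to $\ell^{-2}$ times the Hamiltonian of the unit square with the parameters $g_\ell$, $\ve/\ell$, and $\al=-\frac1{2\pi}\ln\ell+o(1)$. These are eventually admissible with $A=1+\ln\ell$ and $\om=(g\lam)^{-1/20}$, because $g\lam^{41}\to0$.

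Put $s\ce g_\ell n/\ell^2$, so that $\nu=\ell^2s$ in the unit square. The term $\om^{-1}T$ in Proposition~\ref{prop:all} contributes at least $c\ell^{-2}\om^{-1}\cN\ge g\cN$. If $\nu>\nu_{\max}$, then $s>\ell^{-2}\nu_{\max}\to\infty$, and \eqref{eq:dense} gives
\[\widetilde H_B\ge g\cN+\ell^2s^2\ge g\cN+(\mu+1)gn.\]
This suffices, since $X\le n$. If $\nu\le\nu_{\max}$, then \eqref{eq:bog} gives
\[\widetilde H_B\ge g\cN+gX+\ell^2\bigl[f(s)-C\ell^{-1}(s+s^{3/2})-\delta s^2\bigr],\]
where $\delta\le C$, and $\delta\to0$ uniformly for bounded $s$. There is $\bar s$, independent of $\ell$, such that the bracket exceeds $\mu s$ for $s\ge\bar s$. For $s\le\bar s$ it is eventually at least $f_\mu(s)-C_\mu s/\ell$. Since $g_\ell/g\to1$, the claim follows.
\end{proof}

\section{Lower bounds for the energy}\label{sec:5}

In this section we combine the boxes and prove the following.

\begin{proposition}\label{prop:lower}
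In the limit \eqref{eq:regime}, $\liminf e(\xi_+\nu/g,\xi_-\nu/g)\ge f^{\mathrm c}(\nu)$ for every $\nu>0$. Moreover, uniformly in $N_\pm$,
\[gE(N_+,N_-)\ge I(g^2N_*)-o(1)g^2N.\]
\end{proposition}

We tile the plane by disjoint squares $B$ of side $\ell$, shifted by $y\in[0,\ell]^2$, and write $B\sim B'$ for unordered pairs with a common side. Let $\phi_B\ce\ell^{-1}1_B$. Let $n_B=n_{B,+}+n_{B,-}$ count the particles in $B$, let $X_B$ be the corresponding value of $X$, and put
\[n_B^0\ce\sum_j(|\phi_B\rangle\langle\phi_B|)_j,\qquad
\cK_{BB'}\ce\sum_j(|\phi_B-\phi_{B'}\rangle\langle\phi_B-\phi_{B'}|)_j.\]
For fixed $y$, all the operators $n_{B,\pm}$ and $n_B^0$ commute.

\begin{lemma}\label{lem:slide}
$H\ge\Av_y\bigl[\sum_B\widetilde H_B+(1-\theta)\ell^{-2}\sum_{B\sim B'}\cK_{BB'}\bigr]$.
\end{lemma}

\begin{proof}
We have $\Av_y\sum_BW_B(x,x')=(1-\ve/\ell)^2w_\ve(x-x')$. In the nonnegative term with coefficient $g^2\lam/2$ we drop the pairs in different squares. For $u\in H^1(\R^2)$, let $\bar u(z)$ be the mean of $u$ over the square of side $\ell$ centered at $z$. With the coordinate vectors $\mathbf e_1,\mathbf e_2$, we have
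\begin{align*}
\Av_y\sum_B\frac1{|B|}\Bigl|\int_B\nabla u\Bigr|^2=\int|\nabla\bar u|^2
&\ge\ell^{-2}\sum_{i=1}^2\int|\bar u(z+\ell\mathbf e_i)-\bar u(z)|^2dz\\
&=\ell^{-2}\Av_y\sum_{B\sim B'}|\langle\phi_B-\phi_{B'},u\rangle|^2.
\end{align*}
The claim now follows from the definition of $t_B$.
\end{proof}

To each joint eigenvalue of the $n_B^0$ we attach the following objects. Let
\[v_B\ce\ell^{-1}\Bigl(\sqrt{gn_B^0+g}-\sqrt{1+g}\Bigr)_+,\qquad\mathcal D\ce\sum_{B\sim B'}(v_B-v_{B'})^2.\]
Let $\bar v$ be the step function that equals $v_B$ on $\sqrt gB$. Let $v$ be the bilinear interpolation of the values $v_B$ at the centers of these squares. Finally, put
\[\widetilde v\ce\min\{v,e^{1/4}\},\qquad Y\ce(1-2\theta)\mathcal D+\int f(\widetilde v^2).\]
The mesh size is $\ell\sqrt g$, so convexity gives
\begin{equation}\label{eq:interp}
\|\nabla\widetilde v\|_{L^2}^2\le\|\nabla v\|_{L^2}^2\le\mathcal D,\qquad
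\|v\|_{L^2}\le\|\bar v\|_{L^2},\qquad\|v-\bar v\|_{L^2}^2\le C\ell^2g\mathcal D.
\end{equation}
We have $v_B^2\le gn_B^0/\ell^2$, and $v_B=0$ if $gn_B<1$. The numbers $n_*$ of the squares add up to at most $N_*$. Hence
\begin{equation}\label{eq:mass}
\|\bar v\|_{L^2}^2\le g^2\min\Bigl\{N,\ N_*+\sum_BX_B\Bigr\}.
\end{equation}

\begin{lemma}\label{lem:lattice}
For fixed $\theta$ and $\ell$, eventually and for all $N_\pm$,
\begin{equation}\label{eq:lattice}
gH\ge\Av_y\Bigl[Y+g^2\sum_BX_B\Bigr]-C\ell^{-1}g^2N.
\end{equation}
Moreover, for every joint eigenvalue,
\begin{equation}\label{eq:Y}
Y\ge I(\|\widetilde v\|_{L^2}^2)-\theta g^2N.
\end{equation}
\end{lemma}

\begin{proof}
We first bound $\cK_{BB'}$ as in \cite{LS04}. Write $\cK_{BB'}=n_B^0+n_{B'}^0-\mathcal A-\mathcal A^*$ with $\mathcal A=\sum_j(|\phi_B\rangle\langle\phi_{B'}|)_j$. The operator $\mathcal A$ maps the eigenspace $(n^0_B,n^0_{B'})=(k,k')$ to the eigenspace $(k+1,k'-1)$. In a product basis this map is a matrix of zeros and ones, with $k'$ ones in each column and $k+1$ in each row. Its norm is therefore at most $\sqrt{(k+1)k'}$. Hence $\mathcal A+\mathcal A^*\le2\sqrt{(n_B^0+1)(n_{B'}^0+1)}$, that is,
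\[\cK_{BB'}\ge\Bigl(\sqrt{n_B^0+1}-\sqrt{n_{B'}^0+1}\Bigr)^2-2.\]
The operator $\cK_{BB'}$ commutes with $n_B^0+n_{B'}^0$. Where this sum is at most $1/g$, we use $\cK_{BB'}\ge0$ and $v_B=v_{B'}=0$ instead. In both cases
\[g\ell^{-2}\cK_{BB'}\ge(v_B-v_{B'})^2-2g^2\ell^{-2}(n_B^0+n_{B'}^0),\]
so $g\ell^{-2}\sum_{B\sim B'}\cK_{BB'}\ge\mathcal D-8\ell^{-2}g^2N$.

Next we apply Corollary~\ref{cor:box} with $\mu=0$. As $f_0'\ge-1$, the term $g\cN=g(n_B-n_B^0)$ lets us replace $n_B$ by $n_B^0$ in $f_0$. The function $F(t)\ce f_0(t^2)$ satisfies $|F'(t)|\le C\min\{t,t^2\}$ for $t\ge0$, and $0\le\ell^{-1}\sqrt{gn_B^0}-v_B\le2/\ell$. Therefore
\[g\sum_B\widetilde H_B\ge\int F(\bar v)+g^2\sum_BX_B-C\ell^{-1}g^2N.\]
By \eqref{eq:interp} and \eqref{eq:mass},
\[\int|F(\bar v)-F(v)|\le C\|\bar v\|_{L^2}\|v-\bar v\|_{L^2}\le\theta\mathcal D+C\ell^2g^3N.\]
The function $f$ is nonpositive on $[0,\sqrt e]$ and attains its minimum at $\sqrt e$, so $F(v)\ge f(\widetilde v^2)$. With Lemma~\ref{lem:slide}, this proves \eqref{eq:lattice}.

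Let $m'\ce\|\widetilde v\|_{L^2}^2\le g^2N$. The function $u\ce\widetilde v(\sqrt{1-2\theta}\,\cdot)$ has mass $m'/(1-2\theta)$. By \eqref{eq:interp} and Lemma~\ref{lem:I},
\[Y\ge(1-2\theta)\cF(u)\ge I\bigl(m'/(1-2\theta)\bigr)\ge I(m')-\theta m'.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
By \eqref{eq:mass}, \eqref{eq:Y}, and Lemma~\ref{lem:I} (ii), the bracket in \eqref{eq:lattice} is at least $I(g^2N_*)-\theta g^2N$. Choosing first $\theta$ small and then $\ell$ large gives the bound on $E$.

Let $\mu_0s-p_0$ be the tangent line to $f^{\mathrm c}$ at $\nu$. Then $p_0\ge0$, and $f_\mu(s)\ge\mu_0s-p_0$ for $\mu=\max\{\mu_0,0\}$. For a state supported in a square of side $R$, Lemma~\ref{lem:slide} and Corollary~\ref{cor:box} give
\[\langle H\rangle\ge(\mu_0-C_\mu\ell^{-1})gN-p_0(R+2\ell)^2.\]
We divide by $R^2$ and let $R\to\infty$ with $gN/R^2\to\nu$. We then take the limit \eqref{eq:regime}, and finally let $\ell\to\infty$.
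\end{proof}

\section{Trial states}\label{sec:6}

In this section we work on the bosonic Fock space over $L^2(\R^2;\mathbb C^2)$, where the particle numbers are operators $\widehat N_\pm$ that commute with $H$. The construction adapts that of \cite{S06}.

\begin{proposition}\label{prop:trial}
Let $0\le u\in C_c^\infty(\R^2)$. In the limit \eqref{eq:regime} there are mixed states, whose particles all lie within distance $g^{-1/4}$ of $g^{-1/2}\operatorname{supp}u$, such that
\[g\langle H\rangle\le\cF(u)+o(1).\]
Moreover, $\widehat N_\pm-\xi_\pm g^{-2}\|u\|_{L^2}^2$ has mean $O(g^{-1})$ and second moment $O(g^{-3})$.
\end{proposition}

\begin{proof}
Constants may depend on $u$ in this proof. Let $a_x$ and $b_x$ be the annihilation fields for the vectors $(\sqrt{\xi_+},\sqrt{\xi_-})$ and $(\sqrt{\xi_-},-\sqrt{\xi_+})$ in $\mathbb C^2$. The interaction in \eqref{eq:H} is the normally ordered expression
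\[\frac12\iint w_\ve(x-y):\!\Bigl(g\,q_xq_y+\frac{g^2\lam}2\rho_x\rho_y\Bigr)\!:dx\,dy,\]
where $q=a^*b+b^*a+(\kappa-\kappa^{-1})b^*b$ and $\rho=a^*a+b^*b$. Let $\nu(x)\ce u(\sqrt gx)^2$. We put the field $a$ in the coherent state with amplitude $\varphi\ce\sqrt{\nu/g}$.

For $z\in\R^2$ let $k=\nu(z)\widehat w(\ve p)$, and define
\[\widehat\Gamma_z(p)\ce\frac{G(p^2,k)}{2\sqrt{p^4+2kp^2}},\qquad
\widehat\Xi_z(p)\ce-\frac k{2\sqrt{p^4+2kp^2}}.\]
A direct computation gives
\begin{equation}\label{eq:hom}
\widehat\Xi_z^2=\widehat\Gamma_z(1+\widehat\Gamma_z),\qquad
(p^2+k)\widehat\Gamma_z+k\widehat\Xi_z=-\tfrac12G(p^2,k).
\end{equation}
Both multipliers are $O(|p|^{-1})$, and we also have $\widehat\Gamma_z\le C|p|^{-4}$ and $|\widehat\Xi_z|\le C\widehat w(\ve p)|p|^{-2}$. So their convolution kernels satisfy $|\Gamma_z|\le C$ and $|\Xi_z|\le CL$. They vanish if $\nu(z)=0$.

Let $\chi(x)=g^{1/4}\chi_0(g^{1/4}x)$, where $\chi_0$ is real, smooth, supported in the unit disc, and normalized in $L^2$. We define
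\[\Gamma(x,y)\ce\int\chi(x-z)\Gamma_z(x-y)\chi(y-z)\,dz,\]
and $\Xi(x,y)$ in the same way. These kernels are real and symmetric, with $|\Gamma|\le C$ and $|\Xi|\le CL$. In each variable they are supported in the set named in the proposition, whose area is $O(1/g)$. By \eqref{eq:hom} and $\int\chi^2=1$,
\[\begin{pmatrix}\Gamma&\Xi\\\Xi&1+\Gamma\end{pmatrix}\ge0,\qquad\tr\Gamma\le C/g.\]
Any pair with this positivity property and $\tr\Gamma<\infty$ is realized by a centered quasi-free state with $\langle b_x^*b_y\rangle=\Gamma(x,y)$ and $\langle b_xb_y\rangle=\Xi(x,y)$ (see \cite{N11}). We put the field $b$ in this state. By Wick's rule,
\begin{align*}
\langle H\rangle={}&\|\nabla\varphi\|_{L^2}^2+\frac\lam4\iint\nu(x)w_\ve(x-y)\nu(y)+\tr(-\Delta\Gamma)\\
&+\iint\sqrt{\nu(x)\nu(y)}\,w_\ve(x-y)(\Gamma+\Xi)(x,y)+O(\lam+L^2).
\end{align*}
The error collects the terms that are quartic in $b$ and the term that couples $\varphi^2$ to $b^*b$ through $g^2\lam$.

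The first term equals $g^{-1}\|\nabla u\|_{L^2}^2$, and the second is at most $\frac\lam4\int\nu^2$. The third equals
\[\int\Bigl(\int p^2\widehat\Gamma_z\frac{dp}{4\pi^2}+\|\nabla\chi\|_{L^2}^2\Gamma_z(0)\Bigr)dz,\]
where $\|\nabla\chi\|_{L^2}^2=O(g^{1/2})$. For the fourth we use that, for $|x'|\le\ve$,
\[\int\sqrt{\nu(y+x')\nu(y)}\,\chi(y+x'-z)\chi(y-z)\,dy=\nu(z)+O(g^{1/4}).\]
It therefore equals $\iint k(\widehat\Gamma_z+\widehat\Xi_z)\frac{dp}{4\pi^2}dz+O(Lg^{-3/4})$. By \eqref{eq:hom} and Lemma~\ref{lem:J},
\[g\langle H\rangle\le\|\nabla u\|_{L^2}^2+g\int\Bigl(\frac\lam4\nu(z)^2-J_\ve(\nu(z))\Bigr)dz+o(1)=\cF(u)+o(1).\]

After the shift $a\to a+\varphi$, the operator $\widehat N_\pm-\xi_\pm\|\varphi\|_{L^2}^2$ becomes the sum of a field operator and a number operator. The former has mean zero and second moment at most $C\|\varphi\|_{L^2}^2(1+\tr\Gamma)\le Cg^{-3}$. The latter has mean at most $\tr\Gamma$ and, by Wick's rule, second moment at most $CL^2g^{-2}$.
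\end{proof}

\section{Equation of state, energy, and shape of droplets}\label{sec:7}

In this section we prove the three theorems. We use two standard consequences of the stability and finite range of the interaction. Both are obtained by placing states side by side (see \cite[Chapter~3]{R69}).

First, $E$ is subadditive and $E(1,0)=E(0,1)=0$. Hence $E$ is nonpositive and nonincreasing in each argument. Second, $e$ exists and is convex, and $|\Lambda|\,e(n_+/|\Lambda|,n_-/|\Lambda|)$ is a lower bound for the energy of any state of $n_\pm$ particles that lie in a square $\Lambda$ at distance at least $\ve$ from its boundary.

\begin{proof}[Proof of Theorem~\ref{thm:eos}]
By Proposition~\ref{prop:lower}, only the upper bound remains. Let $\rho\ce(\xi_+,\xi_-)\nu/g$ and $0<t<1$. Let $\Omega$ be an open square, and let $0\le u\in C_c^\infty(\Omega)$ satisfy $\|u\|_{L^2}^2=|\Omega|\nu/t$. The mean densities of the state of Proposition~\ref{prop:trial} in $g^{-1/2}\Omega$ are $\rho'=\rho/t+O(1)$. Jensen's inequality gives $e(\rho')\le\cF(u)/|\Omega|+o(1)$.

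Put $t_g\ce t-C'g$. If $C'$ is large enough, then $\rho=t_g\rho'+(1-t_g)\rho''$ with a bounded vector $\rho''$ whose components are nonnegative. A product state gives $e(\rho'')\le Cg|\rho''|^2\to0$. By convexity,
\[\limsup e(\rho)\le t\cF(u)/|\Omega|.\]
Taking $\Omega$ large and $u$ constant away from the boundary, we obtain $\limsup e(\rho)\le tf(\nu/t)$. We choose $t=\nu$ if $\nu<1$, and let $t\to1$ if $\nu\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
By Proposition~\ref{prop:lower}, it suffices to prove
\begin{equation}\label{eq:up}
gE(N_+,N_-)\le I(g^2N_*)+o(1)g^2N_*
\end{equation}
along any sequence with $g^2N_*\to m\in[0,\infty]$. For $m=0$ this follows from $E\le0$ and Lemma~\ref{lem:I} (i).

Let $0<m<\infty$, and take the state of Proposition~\ref{prop:trial} with $\|u\|_{L^2}^2<m$. Let $\mathcal B$ be the event that $\widehat N_+>N_+$ or $\widehat N_->N_-$. By Chebyshev's inequality it has probability $O(g)$, so $\langle(\widehat N_++\widehat N_-)1_{\mathcal B}\rangle=O(g^{-3/2})$. On $\mathcal B$ we use $E(n_+,n_-)\ge-g(n_++n_-)$, which eventually holds by Proposition~\ref{prop:lower}. Outside $\mathcal B$ we use $E(n_+,n_-)\ge E(N_+,N_-)$. Since $E\le0$, we obtain
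\[gE(N_+,N_-)\le g\langle H\rangle+O(g^{1/2})\le\cF(u)+o(1).\]
Optimizing over $u$ and using the continuity of $I$ gives \eqref{eq:up}.

Let $m=\infty$. Fix $m_1>0$ and put $n_\pm\ce\lfloor\xi_\pm m_1g^{-2}\rfloor$. By subadditivity and monotonicity,
\[E(N_+,N_-)\le\lfloor g^2N_*/m_1\rfloor E(n_+,n_-).\]
The previous case gives $\limsup E(N_+,N_-)/(gN_*)\le I(m_1)/m_1$. We let $m_1\to\infty$ and use Lemma~\ref{lem:I} (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
We let $\theta\to0$ and $\ell\to\infty$ along the sequence so slowly that \eqref{eq:lattice} holds with an error $o(1)$ and $\ell^2g\to0$. Choose $y$ uniformly at random, and consider the joint distribution of all $n_{B,\pm}$ and $n_B^0$ in the state $\Psi$. By Theorem~\ref{thm:energy}, the expectation of $Y+g^2\sum_BX_B$ is at most $I(m)+o(1)$. By \eqref{eq:mass} and \eqref{eq:Y}, $Y\ge I(m)-o(1)$ for every outcome. Hence
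\begin{equation}\label{eq:prob}
Y\to I(m),\qquad g^2\sum_BX_B\to0
\end{equation}
in probability. Let
\[\varrho_\pm\ce\sum_Bg\ell^{-2}n_{B,\pm}1_{\sqrt gB},\qquad\varrho\ce\varrho_++\varrho_-.\]
These functions depend only on $y$ and on the positions, and $d_{\mathrm{BL}}(\mu_\pm,\varrho_\pm)=O(\ell\sqrt g)$. It is therefore enough to show that
\begin{equation}\label{eq:L1}
\inf_{u\in\mathcal M_m}\sum_\pm\bigl\|\varrho_\pm-\xi_\pm|u|^2\bigr\|_{L^1}\to0
\end{equation}
along every sequence of outcomes that satisfies \eqref{eq:prob}.

Along such a sequence $\mathcal D$ is bounded, because $f(\nu)\ge-\nu$. Hence $\cF(\widetilde v)\le Y+2\theta\mathcal D\to I(m)$. Since $\|\widetilde v\|_{L^2}^2\le m+o(1)$ and $I$ is continuous and strictly decreasing, we get $\|\widetilde v\|_{L^2}^2\to m$. By Lemma~\ref{lem:I} (iii), the $L^2$-distance from $\widetilde v$ to $\mathcal M_m$ tends to zero.

We have $\varrho\ge\bar v^2$ and $v^2\ge\widetilde v^2$, and \eqref{eq:interp} gives $\|\bar v^2-v^2\|_{L^1}\to0$. As $\int\varrho=g^2N\to m$, both $\varrho-\bar v^2$ and $\varrho-\widetilde v^2$ tend to zero in $L^1$. In particular, the squares with $gn_B<1$, on which $\bar v=0$, carry only $o(1)$ of the mass of $\varrho$. On the other squares $|n_{B,\pm}-\xi_\pm n_B|\le X_B$. By \eqref{eq:prob} we conclude that $\|\varrho_\pm-\xi_\pm\varrho\|_{L^1}\to0$, and \eqref{eq:L1} follows.
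\end{proof}

\appendix
\section{Scattering lengths and point interactions}\label{sec:A}

In this appendix we check that $f(\nu)$ agrees with \eqref{eq:PA}. For small real $c\ne0$, the radial solution of $(-2\Delta+cw)u=0$ is given by the Neumann series for
\[u=1+\frac c{4\pi}\ln|\cdot|*(wu).\]
It satisfies $\int wu=1+\frac c{4\pi}\ln r_w+O(c^2)$. Outside the support of $w$ it equals $1+\frac c{4\pi}(\int wu)\ln|x|$, and the scattering length is the zero of this expression. So the scattering length $a_c$ of $cw_\ve$ satisfies
\[\ln a_c=\ln(r_w\ve)-\frac{4\pi}c+O(c).\]
For $\kappa=1$ the couplings are $c=\pm g+g^2\lam/2$, and $1/c=\pm1/g-\lam/2+O(g\lam^2)$. In the limit \eqref{eq:regime} we obtain
\[\ln\frac{a_{+-}}a=\frac{8\pi}g+o(1),\qquad a\,a_{+-}\to8e^{-2\gamma-3/2}.\]
Therefore $2gn_0\to1$, and for $n=\nu/(2g)$ the energy density \eqref{eq:PA} tends to $f(\nu)$.

These formulas also explain the link with \cite{FGI22}. A point interaction with scattering length $a$ has, at frequency $\om$, the effective two-body coupling $-2/\beta(\om)$, where $\beta(\om)=\frac1{4\pi}\ln(e^{2\gamma}a^2\om/4)$ is the function used there. For our two scattering lengths this coupling equals
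\[\pm g+\frac{g^2}{8\pi}\ln(2e^{-3/2}\om)+o(g^2).\]
The first order terms cancel in a balanced mixture. With $\om$ proportional to $\nu$, the second order terms account for the logarithm in $f$.

\end{document}
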